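\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Ff}{\mathfrak{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Wl}{\mathscr{W}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HH}{\mathrm{HH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
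\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\title[Mod-$p$ principal series and coherent sheaves]{Mod-$p$ principal series of $\GL_n$ and coherent sheaves on stacks of Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ff$ be an extension of $\Q_p$ of degree $d\geq 3$ containing no primitive $p$-th root of unity, and let $G=\GL_n(\Ff)$ with $p>2n$. A generic sum $\bar\rho$ of $n$ mod-$p$ Galois characters determines $n!$ principal series representations of $G$. We show that the triangulated category they generate embeds fully faithfully into the derived category of coherent sheaves on the stack of Galois representations with semisimplification $\bar\rho$, as the categorical Langlands program predicts. The embedding is compatible with parabolic induction from the torus. The main step is to prove that the endomorphism DGA of these principal series is formal, with cohomology the tensor product of an exterior algebra and a regular block of the finite Hecke algebra.
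\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p$ be a prime, let $\Ff$ be an extension of $\Q_p$ of finite degree $d$, and let $G=\GL_n(\Ff)$, with diagonal torus $T$. We fix a finite field $k$ of characteristic $p$ and write $D(G)$ for the derived category of smooth $k$-linear representations of $G$. We identify characters of $\Ff^\times$ with Galois characters by class field theory, and denote by $\varepsilon$ the mod-$p$ cyclotomic character.

The categorical Langlands program of Emerton-Gee-Hellmann \cite[\S 6.1]{EGH} asks for a fully faithful functor from smooth representations of $G$ to coherent sheaves on a stack of $n$-dimensional Galois representations. For $\GL_2(\Q_p)$ such a functor is the subject of work of Dotto-Emerton-Gee, see \cite[\S 7]{EGH}. It was constructed block by block by Johansson-Newton-Wang-Erickson \cite{JNW}, building on Pa\v{s}k\={u}nas \cite{Pas}. For general $\Ff$, one line of work replaces representations by modules over the pro-$p$ Iwahori-Hecke algebra \cite{GK,Sch}. In particular, Dupr\'e \cite{Dup} identifies the Gorenstein homotopy category of Hecke modules for $\GL_2(\Ff)$ with the singularity category of a scheme of semisimple Galois representations.

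That equivalence is confined to semisimple rank one. It also detects only the singular points of the scheme, which are irreducible Galois representations. Our goal is to treat the opposite locus, that of generic sums of characters. We do so in every rank, and for representations of $G$ rather than Hecke modules. Throughout we assume that
\begin{equation}\label{hyp}
d\geq 3,\qquad p>2n,\qquad \Ff\text{ contains no primitive $p$-th root of unity.}
\end{equation}

Let $\psi=\psi_1\otimes\dots\otimes\psi_n$ be a smooth character $T\to k^\times$. We call $\psi$ \emph{regular} if the $\psi_i$ are distinct, and \emph{generic} if in addition $\psi_i\psi_j^{-1}\neq\varepsilon$ for all $i,j$. For each of the $n!$ Borel subgroups $B\supseteq T$ we have a normalised induction functor $i_B$, cf.\ \S\ref{ss:ind}, and we put $I_B=i_B(\psi)$. Let $D^b_\psi(G)\subseteq D(G)$ be the thick subcategory generated by the $I_B$. When $\psi$ is generic these representations are irreducible \cite{Her}, and $D^b_\psi(G)$ consists of the complexes whose total cohomology has finite length with constituents among the $I_B$.

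On the Galois side, let $\X_\psi$ be the mod-$p$ fibre of Wang-Erickson's stack \cite{WE} of representations with residual semisimplification $\psi_1\oplus\dots\oplus\psi_n$. Pulling back to the substack of representations which are triangular of shape $B$, twisting by a line bundle and pushing forward defines a functor $\Eis_B\colon D^b_\psi(T)\to D^b\Coh(\X_\psi)$, cf.\ Definition \ref{def:eis}. Our main result is the following.

\begin{thmx}[Theorem \ref{thm:main}]\label{thmA}
If $\psi$ is generic, there is a fully faithful triangulated functor
\[
\mathfrak{A}\colon D^b_\psi(G)\longrightarrow D^b\Coh(\X_\psi)
\]
such that $\mathfrak{A}\circ i_B\cong\Eis_B$ for every Borel subgroup $B\supseteq T$.
\end{thmx}

To our knowledge this is the first such embedding for $\GL_n(\Ff)$ with $n\geq2$, other than for $\GL_2(\Q_p)$. No condition is imposed on the restriction of $\psi$ to inertia. The statement is essentially a derived one: distinct $I_B$ have no extensions between them, and first interact in $\Ext^d$. We do not construct the conjectural functor outside $D^b_\psi(G)$, nor do we compare $\mathfrak A$ with patching.

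Theorem \ref{thmA} is proved by computing the endomorphism DGA of a generator on each side. The answer involves the block $\N$ of the finite Hecke algebra of $G$ attached to a free Weyl group orbit of characters of the finite torus. For $n=2$ this is the four-dimensional algebra on which the computations of \cite[\S 3.3]{Dup} rest. We grade $\N$ by placing the generators $T_s$ in degree $d$.

\begin{thmx}[Theorem \ref{thm:formal}]\label{thmB}
If $\psi$ is regular, the DGA $\REnd_G(\bigoplus_B I_B)$ is quasi-isomorphic to the graded algebra $H^*(T,k)\otimes\N$ with zero differential.
\end{thmx}

The groups $\Ext^1_G(I_B,I_{B'})$ were computed by Hauseux \cite{Hau}, and the higher groups are given, as vector spaces, by Heyer's geometrical lemma \cite{He2}. What is new in Theorem \ref{thmB} is the multiplicative structure and the formality.

For $n\geq3$ the Hochschild cohomology group containing the obstructions to formality does not vanish, so a degree count is not enough. We grade the obstructions by the root hyperplanes which a sequence of Weyl chambers crosses repeatedly. Those which involve every hyperplane do vanish for degree reasons. Any other obstruction is attached to a proper Levi subgroup $M$, and is detected on representations induced from $M$ (Lemma \ref{lem:HH}). It then vanishes by induction on $n$, because the intertwining maps between inductions from $M$ commute with tensoring by arbitrary representations of $M$ (Proposition \ref{prop:key}). The use of a grading derivation to test formality is an idea of Kaledin \cite{Kal}, see also \cite{Lun}. Our argument does not cover $d\leq 2$, cf.\ Remark \ref{rem:small}.

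\subsection*{Conventions and notation} Undecorated tensor products are over $k$, differentials have degree $+1$, and all representations are smooth. All Levi and parabolic subgroups contain $T$. We put $r=n-1$ and view $W=S_n$ as the group of permutation matrices. Two DG or $A_\infty$-categories with the same objects are called \emph{quasi-isomorphic}, written $\simeq$, if there is an $A_\infty$-quasi-isomorphism between them which is the identity on objects. We use freely the standard facts on minimal models and Morita theory in \cite{Kel} and \cite[Chapter I]{Sei}.

\section{Preliminaries}

\subsection{Chambers and the finite Hecke algebra} Let $\Wl$ be the set of root hyperplanes, or \emph{walls}, in $\mathfrak a=\mathbb R^n/\mathbb R(1,\dots,1)$. We identify the faces of this arrangement with parabolic subgroups, and so the chambers with Borel subgroups. A \emph{flat} is an intersection of walls. For a face or flat $F$, we write $\rk F$ for its codimension, $\Wl_F$ for the set of walls containing it, and $\mathbf 1_F\in\mathbb N^{\Wl}$ for the indicator function of $\Wl_F$. For $\mu\in\mathbb N^\Wl$, we let $|\mu|$ be the sum of its entries.

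Given chambers $C,C'$, let $\nu(C,C')\in\mathbb N^\Wl$ be the indicator function of the set of walls separating them, and put $\ell(C,C')=|\nu(C,C')|$. The \emph{excess} of a sequence of chambers $(C_0,\dots,C_m)$ is
\[
\tfrac12\Big(\sum_{i=1}^m\nu(C_{i-1},C_i)-\nu(C_0,C_m)\Big)\in\mathbb N^\Wl .
\]
A sequence of excess zero is called \emph{geodesic}.

\begin{defn}
Let $\N$ be the graded category whose objects are the chambers, with $\N(C,C')=k\,x_{CC'}$ placed in degree $d\,\ell(C,C')$. The composite $x_{C'C''}\circ x_{CC'}$ is $x_{CC''}$ if $(C,C',C'')$ is geodesic, and is zero otherwise.
\end{defn}

In a block of the finite Hecke algebra attached to a free $W$-orbit of characters, the quadratic relations read $T_s^2=0$. That block is therefore the algebra $\bigoplus_{C,C'}\N(C,C')$, which we also denoted by $\N$ in the introduction.

Let $X$ be a flat and let $M$ be the Levi subgroup whose walls are $\Wl_X$. The parabolic subgroups $P$ with Levi factor $M$ are the faces which are open in $X$. A chamber is \emph{adjacent} to $X$ if it has such a face. The adjacent chambers are thus the pairs $(P,b)$ with $b$ a Borel subgroup of $M$. Write $\ell(P,P')$ for the number of walls strictly separating $P$ from $P'$, and call $(P,P',P'')$ geodesic if $\ell$ is additive along it. A triple of adjacent chambers has excess supported in $\Wl_X$ exactly when its triple of parabolic subgroups is geodesic.

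\subsection{Parabolic induction}\label{ss:ind} Let $P=MU$ be a parabolic subgroup of a Levi subgroup $L$ of $G$. Let $\eta_P$ be the sum of the vectors $e_i\in\Z^n=X^*(T)$ over all roots $e_i-e_j$ of $U$. The character $\varepsilon\circ\eta_P$ of $T$ extends to a character $\delta_P$ of $M$, and we put
\[
i_P^L(\pi)=\Ind_P^L(\delta_P\otimes\pi).
\]
These functors are exact and transitive. We omit $L$ when $L=G$. For a Borel subgroup $b$ of $M$ we write $I_b^M=i_b^M(\psi)$, so that $I_{(P,b)}=i_P(I^M_b)$.

Let $P,Q$ be parabolic subgroups of $G$, let $Y\subseteq G$ be a locally closed union of $(P,Q)$-double cosets, and let $V$ be a $P$-representation. We denote by $K_Y(V)$ the space of locally constant functions $f\colon Y\to V$ which satisfy $f(gy)=gf(y)$ for $g\in P$ and have compact support modulo $P$. It is a $Q$-representation by right translation. The functor $K_Y$ is exact, and we have $K_G=\Ind_P^G$. For $Y'$ open in $Y$ there is an exact sequence $0\to K_{Y'}\to K_Y\to K_{Y\setminus Y'}\to0$.

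\begin{thm}[Heyer \cite{He1,He2}]\label{thm:heyer}
Let $Q=LN$ be a parabolic subgroup of $G$.
\begin{enumerate}
\item Inflation $D(L)\to D(Q)$ has a left adjoint $\mathrm L_N$. The natural map $\mathrm L_N(V\otimes\pi)\to\mathrm L_N(V)\otimes\pi$ is an isomorphism for $V\in D(Q)$ and $\pi\in D(L)$.
\item Let $P=MU$ be a parabolic subgroup with $M\subseteq L$, and let $e$ be the number of roots $\alpha$ of $N$ such that $-\alpha$ is a root of $U$. Then, naturally in $\pi\in D(M)$,
\[
\mathrm L_N\big(K_{PQ}(\delta_P\otimes\pi)\big)\cong\delta_Q\otimes i^L_{P\cap L}(\pi)[de].
\]
\end{enumerate}
The same holds with $G$ replaced by a Levi subgroup.
\end{thm}

Part (ii) is the computation of the graded pieces in the geometrical lemma. In unnormalised form it involves a twist by $\varepsilon$ composed with the sum of the $e$ roots in question, which is absorbed here by the characters $\delta$.

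By \eqref{hyp}, the pro-$p$ completion of $T$ is isomorphic to $\Z_p^{n(d+1)}$. Its completed group algebra $\Lambda$ is a power series ring over $k$ in $n(d+1)$ variables. Twisting by $\psi$ identifies $D^b_\psi(T)$ with the bounded derived category of finite length $\Lambda$-modules. By Koszul duality we may fix quasi-isomorphisms
\begin{equation}\label{eq:E}
\REnd_T(\psi)\simeq\REnd_\Lambda(k)\simeq E\coloneqq H^*(T,k)=\textstyle\bigwedge\Hom(T,k).
\end{equation}
Hochschild cochains will always be taken in the product over all arities, and graded by total degree. Then $\HH^j(E)=\Lambda\otimes\bigwedge^jE^1$ is the module of polyvector fields of degree $j$ on $\Lambda$. The Gerstenhaber bracket with $z\in\Lambda=\HH^0(E)$ is, up to sign, contraction with $\mathrm dz$.

\subsection{DG-categories indexed by chambers}\label{ss:gr} Let $\A$ be an $A_\infty$-category whose objects are chambers. A Hochschild cochain of $\A$ has one component for each sequence of objects, so it decomposes according to excess. If we give $\A(C,C')$ the \emph{weight} $\nu(C,C')$, then the part of excess $\mu$ has weight $-2\mu$. In particular, excess is additive under insertion of one cochain into another.

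Let $X$ be a flat. It follows that discarding the components of the $A_\infty$-structure whose excess is not supported in $\Wl_X$ gives a new $A_\infty$-category $\gr_X\A$. The same operation applies to $A_\infty$-functors which are the identity on objects, and it preserves quasi-isomorphisms. We write $\A^X$ for the full subcategory of $\gr_X\A$ on the chambers adjacent to $X$. For $X=\mathfrak a$ only the part of excess zero survives, and we write $\gr\A$. A graded category whose composition has excess zero, such as $\N$, will be called \emph{pure}.

We will use the following standard criterion, cf.\ \cite{Kel}. Let $\mathcal M$ be a bimodule over two DG-categories $\mathcal B_1,\mathcal B_2$ with the same objects, and let $\iota_x\in\mathcal M(x,x)$ be cocycles of degree zero. If composition with the $\iota_x$ gives quasi-isomorphisms $\mathcal B_1(x,y)\to\mathcal M(x,y)\leftarrow\mathcal B_2(x,y)$, then $\mathcal B_1\simeq\mathcal B_2$.

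\section{Deformations of the regular block}

In this section we give conditions under which a DG-category $\A$ with $\gr\A\simeq E\otimes\N$ is itself quasi-isomorphic to $E\otimes\N$.

\subsection{Twists of $\N$} A \emph{twist} of $\N$ is a pure graded category $\LL$, with the same objects and morphism spaces as $\N$, in which composition along every geodesic triple is non-zero. Choose a generator of $\LL(C,C')$ whenever $\ell(C,C')=1$. The products along the two minimal galleries joining opposite chambers around a face of codimension two then differ by a scalar. By Matsumoto's theorem, these scalars determine $\LL$ up to isomorphism.

\begin{lem}\label{lem:twist}
A twist $\LL$ is isomorphic to $\N$ in each of the following cases:
\begin{enumerate}
\item the generators can be chosen so that the scalars are all $1$, or all $-1$;
\item the action of $W$ on the chambers lifts to an action on $\LL$.
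\end{enumerate}
\end{lem}

\begin{proof}
For (i), we must find generators of $\N$ with all scalars equal to $-1$. Fix a chamber $C_0$ and a total order on $\Wl$. Multiply the generator leaving $C$ across a wall $H$ by $(-1)^a$, where $a$ is the number of walls $H'<H$ separating $C$ from $C_0$. The products along two minimal galleries with the same ends now differ by the sign of the permutation relating their sequences of walls. Around a face of codimension two this permutation reverses two or three letters, so it is odd.

For (ii), choose the generators $W$-equivariantly and write $x_i$ for those of type $s_i$. The scalars then depend only on the types. Rescaling $x_2,x_3,\dots$ in turn, we may assume that $x_ix_{i+1}x_i=x_{i+1}x_ix_{i+1}$. Write $x_ix_j=\rho_{ij}x_jx_i$ for $j\geq i+2$. If $j\geq i+3$, moving $x_j$ past both sides of the braid relation gives $\rho_{ij}=\rho_{i+1,j}$. Similarly $\rho_{ij}=\rho_{i,j-1}$, so all the $\rho_{ij}$ have a common value $\rho$.

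If $n\geq4$, the element $y=x_2x_1x_3x_2$ satisfies $yx_1=x_3y$ and $yx_3=x_1y$. Hence
\[
x_3x_1y=yx_1x_3=\rho\, yx_3x_1=\rho\,x_1x_3y=\rho^2x_3x_1y .
\]
These words are reduced, so $\rho^2=1$. If $\rho=-1$, replacing $x_i$ by $(-1)^ix_i$ makes all the scalars $-1$. In either case (i) applies.
\end{proof}

\subsection{Hochschild cohomology} We write $\HH^m(\N)_\mu$ for the Hochschild cohomology of $\N$ in arity $m$ and excess $\mu$. Its total degree is $m-2d|\mu|$. The description of the Ext groups between simple $\N$-modules in the next proof is known \cite{Ben,Koi}, and goes back in spirit to \cite{DCS}. We give an argument because we need its behaviour under restriction.

\begin{lem}\label{lem:HH}
Let $0\neq\mu\in\mathbb N^\Wl$.
\begin{enumerate}
\item If $\HH^m(\N)_\mu\neq0$, then $\supp\mu=\Wl_X$ for a flat $X$, and
\[
m\leq r+2\rk X+2(|\mu|-|\Wl_X|)\leq r+2|\mu|.
\]
\item If $\supp\mu=\Wl_X$, then restriction $\HH^*(\N)_\mu\to\HH^*(\N^X)_\mu$ is an isomorphism.
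\end{enumerate}
\end{lem}

\begin{proof}
Filter the normalised cochains of excess $\mu$ by the distance between the ends of a sequence. The two outer terms of the differential increase this distance strictly. The graded pieces are therefore dual to normalised bar complexes, and compute the groups
\[
\Ext^m_\N(S_C,S_D)_\nu,\qquad \nu=2\mu+\nu(C,D).
\]
Here $S_C$ is the simple covariant module at $C$, the subscript denotes weight, and we forget the cohomological grading of $\N$, which only affects signs. The same holds for $\N^X$, so it suffices to prove both assertions for these groups.

Let $F$ be a face of $C$. Let $\Delta_F\subseteq\N(C,-)$ be the submodule spanned by the $x_{CC'}$ with $\nu(C,C')\geq\mathbf 1_F$. It is the intersection of the modules attached to the codimension one faces of $C$ lying over $F$. The alternating sums of inclusions give a resolution
\begin{equation}\label{eq:res}
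0\to\bigoplus_{\rk F=r}\Delta_F\to\dots\to\bigoplus_{\rk F=1}\Delta_F\to\N(C,-)\to S_C\to0 .
\end{equation}
Indeed, its value at $C'\neq C$ is the augmented chain complex of the simplex on the non-empty set of walls of $C$ separating $C$ from $C'$.

Let $\N_F$ be the full subcategory of chambers having $F$ as a face, and let $C^F$ be the one opposite to $C$. Every chamber $C'$ has a projection $FC'$ in $\N_F$, such that $(C'',FC',C')$ is geodesic for all $C''$ in $\N_F$. Hence induction from $\N_F$ to $\N$ is exact, and it sends $S_{C^F}$ to $\Delta_F$ up to a shift of weight by $\mathbf 1_F$. Thus
\begin{equation}\label{eq:shapiro}
\Ext^m_\N(\Delta_F,S_D)_\nu\cong\Ext^m_{\N_F}(S_{C^F},S_D)_{\nu-\mathbf 1_F},
\end{equation}
which vanishes unless $\supp\nu=\Wl_F$. So at most one face contributes in \eqref{eq:res}. All of this holds for any Coxeter arrangement, and in particular for $\N_F$.

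Iterating, we find that if $\Ext^m_\N(S_C,S_D)_\nu\neq0$ then there are faces $F_1,F_2,\dots$ with
\[
\Wl_{F_1}\supseteq\Wl_{F_2}\supseteq\cdots,\qquad \nu=\sum_i\mathbf 1_{F_i},\qquad m=\sum_i\rk F_i .
\]
Then $\mu=\sum_i\mathbf 1_{F_{2i}}$, so $\supp\mu=\Wl_X$ where $X$ is the span of $F_2$. Moreover $m\leq r+2\sum_i\rk F_{2i}$. Since $\rk F\leq|\Wl_F|$, this gives (i).

In this situation $F_2$ is a face of $C^{F_1}$ and $F_1\subseteq X$, so $C^{F_1}$ and $C$ are both adjacent to $X$. For (ii) we may therefore assume that $C$ is adjacent to $X$. By \eqref{eq:res}, it is enough to show that restriction to $\N^X$ induces an isomorphism on $\Ext^*(\Delta_F,S_D)_\nu$ for each face $F$ of $C$.

Suppose first that $F\subseteq X$. The projection to $F$ of a chamber adjacent to $X$ is again adjacent to $X$. So \eqref{eq:shapiro} also holds for $\N^X$, with $\N_F\cap\N^X$ in place of $\N_F$. As $\nu\leq1$ outside $\Wl_X$, both groups vanish unless $\nu-\mathbf 1_F$ is non-negative and supported in $\Wl_X$. In that case they are computed by the same bar complex, since a sequence which starts at $C^F$ and crosses only walls of $\Wl_X$ stays adjacent to $X$.

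Suppose next that $F\not\subseteq X$. Then $\Wl_F\not\supseteq\Wl_X$, and the group over $\N$ vanishes. We have $\N^X=\N'\otimes\N''$, where $\N'$ has the parabolic subgroups $P$ as objects and $\N''$ is the category of the arrangement $\Wl_X$. The restriction of $\Delta_F$ is a tensor product $\Delta'\otimes\Delta''$, where $\Delta''$ is the module attached to the face with walls $\Wl_F\cap\Wl_X$. By the K\"unneth formula and \eqref{eq:shapiro} for $\N''$, every weight occurring in its Ext groups vanishes on $\Wl_X\setminus\Wl_F$. But $\nu\geq2$ on $\Wl_X$, so the group over $\N^X$ vanishes too.
\end{proof}

\subsection{A criterion for formality}

\begin{prop}\label{prop:crit}
Let $n\geq2$ and let $\A$ be a DG-category whose objects are the chambers. Suppose that:
\begin{enumerate}
\item[(a)] $\gr\A\simeq E\otimes\N$;
\item[(b)] there are $d+1$ classes in $\HH^0(\A)$ whose restrictions to some object, viewed in $\HH^0(E)=\Lambda$, have linearly independent differentials at the closed point;
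\item[(c)] for every flat $X\neq0$, the category $\A^X$ is quasi-isomorphic to a pure graded category.
\end{enumerate}
Then there is a quasi-isomorphism $\A\simeq E\otimes\N$ which agrees with that of (a) on the endomorphisms of each object.
\end{prop}

\begin{proof}
Put $\mathcal E=E\otimes\N$. By \S\ref{ss:gr} we may replace the quasi-isomorphism in (a) by its part of excess zero. Transporting a minimal model of $\A$ along it, we get a minimal model
\[
\mathsf m=\mathsf m_0+\sum_{\mu\neq0}\mathsf m_\mu
\]
on the graded spaces underlying $\mathcal E$, where $\mathsf m_0$ is the product of $\mathcal E$.

Let $e>0$ be such that $\mathsf m_\mu=0$ whenever $0<|\mu|<e$. For $|\mu|=e$, the cochain $\mathsf m_\mu$ is then a cocycle for $\mathsf m_0$. We will show that its class $o_\mu$ vanishes. Granting this, a formal diffeomorphism of the form $\mathrm{id}+\sum_{|\mu|=e}\phi_\mu$ removes all these $\mathsf m_\mu$, and we may pass from $e$ to $e+1$. The process converges since each sequence of objects has a fixed excess. It does not affect sequences with a single object, which have excess zero.

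By the K\"unneth formula, $o_\mu$ lies in
\begin{equation}\label{eq:obs}
\bigoplus_{j+m-2de=2}\HH^j(E)\otimes\HH^m(\N)_\mu .
\end{equation}

\emph{Step 1: only the terms with $j\leq r(d+1)$ occur.} Represent one of the classes in (b) by a cocycle $z=\sum_\lambda z_\lambda$ for $\mathsf m$. The class of $z_0$ lies in $\HH^0(\mathcal E)_0=\Lambda\otimes1$, and is the given element of $\Lambda$. In excess $\mu$, the equation $[\mathsf m,z]=0$ reads
\[
[\mathsf m_\mu,z_0]+[\mathsf m_0,z_\mu]=0 .
\]
The K\"unneth isomorphism respects Gerstenhaber brackets \cite{LZ}, so $o_\mu$ is killed by contraction with $\mathrm dz_0$. We thus have $d+1$ independent $1$-forms killing $o_\mu$, on a space of dimension $n(d+1)$. This proves the claim.

\emph{Step 2: if $o_\mu\neq0$, then $e<2r$ and $\supp\mu=\Wl_X$ with $X\neq0$.} By Lemma \ref{lem:HH}(i) we have $\supp\mu=\Wl_X$ for some $X$, and
\[
j\geq2+2(d-1)e-r .
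\]
If $e\geq2r$ this exceeds $r(d+1)$, contradicting Step 1. If $X=0$, then $e\geq|\Wl|=r(r+1)/2$, and the finer bound in the lemma gives $j\geq2+dr(r+1)-3r$. Hence
\begin{equation}\label{eq:ineq}
j-r(d+1)\geq dr^2-4r+2>0
\end{equation}
since $d\geq3$, which again contradicts Step 1.

\emph{Step 3: the class $o_\mu$ vanishes.} Suppose not, and let $X$ be as in Step 2. Let $\mathsf m'$ be the $A_\infty$-structure which $\mathsf m$ induces on $E\otimes\N^X$, as in \S\ref{ss:gr}. It is a minimal model of $\A^X$. By (c), there is an $A_\infty$-isomorphism $f$ from it to a pure graded category.

Let $\theta$ be the cochain of arity one which multiplies the morphisms from $C$ to $C'$ by $\ell(C,C')$. A cochain $\phi$ of excess $\lambda$ satisfies $[\theta,\phi]=-2|\lambda|\phi$. In particular, $\theta$ is a cocycle for any pure category. Conjugating by $f$ on the bar constructions, we obtain a cocycle $\tilde\theta$ for $\mathsf m'$. Its part of excess zero is $\theta$, because $\theta$ commutes with the part of $f$ of excess zero. In excess $\mu$, the equation $[\mathsf m',\tilde\theta]=0$ reads
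\[
2e\,\mathsf m'_\mu+[\mathsf m_0,\tilde\theta_\mu]=0 .
\]
Since $e<2r<p$ and $p$ is odd, $2e$ is invertible in $k$. So $o_\mu$ restricts to zero on $E\otimes\N^X$. By Lemma \ref{lem:HH}(ii) and \eqref{eq:obs} we get $o_\mu=0$, a contradiction.
\end{proof}

\section{The DGA of the principal series}

In this section $\psi$ is regular. Let $\A$ be the DG-category whose objects are the chambers, with $\A(B,B')=\RHom_G(I_B,I_{B'})$ computed using injective resolutions. We define $\A_M$ in the same way for a Levi subgroup $M$. Our aim is to verify the hypotheses of Proposition \ref{prop:crit}.

\subsection{Extensions between principal series} The two lemmas below also hold, with the same proofs, for Levi subgroups of $G$.

\begin{lem}\label{lem:ext}
Let $B\subseteq P$ and $B'\subseteq Q$ be parabolic subgroups, with $B$ and $B'$ Borel.
\begin{enumerate}
\item If $Y$ is a locally closed union of $(P,Q)$-double cosets and $1\notin Y$, then
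\[
\RHom_Q\big(K_Y(\Ind_B^P\delta_B\psi),\Ind_{B'}^Q\delta_{B'}\psi\big)=0 .
\]
\item The functor $i_{B'}$ identifies $E$ with $\Ext^*_G(I_{B'},I_{B'})$. Over this ring, $\Ext^*_G(I_B,I_{B'})$ is free on one generator of degree $d\,\ell(B,B')$.
\end{enumerate}
\end{lem}

\begin{proof}
By Frobenius reciprocity and transitivity of induction, we may assume in (i) that $P=B$ and $Q=B'$. By the Bruhat filtration, we may also assume that $Y=BwB'$ with $w\in W$. Translation by $w$ identifies $K_Y(\delta_B\psi)$ with $K_{B^wB'}(\delta_{B^w}\psi^w)$, where $B^w=w^{-1}Bw$. By Theorem \ref{thm:heyer}, the complex in (i) is then
\[
\RHom_T(\psi^w,\psi)[-d\,\ell(B^w,B')].
\]
This vanishes for $w\neq1$, as $\psi$ is regular. Thus only the cell $w=1$ contributes to $\RHom_G(I_B,I_{B'})$. Its contribution is natural in the second variable, which gives (ii).
\end{proof}

\begin{lem}\label{lem:nonzero}
If $(B,B',B'')$ is geodesic, the composite of the generators in Lemma \ref{lem:ext}(ii) is non-zero.
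\end{lem}

\begin{proof}
By induction on $\ell(B',B'')$ we may assume that this distance is one. Let $Q=LN$ be the parabolic subgroup generated by $B'$ and $B''$, and put $b'=B'\cap L$ and $b''=B''\cap L$. Since the triple is geodesic, we have $B\cap L=b'$. By Lemma \ref{lem:ext}(i) and Theorem \ref{thm:heyer}, there is an isomorphism
\[
\Ext^*_L(I^L_{b'},\pi)\cong\Ext_G^{*+d\ell(B,B')}(I_B,i_Q\pi),
\]
natural in $\pi\in D^b_\psi(L)$. It is therefore given by $f\mapsto i_Q(f)\circ y$, where $y$ is the image of the identity of $I^L_{b'}$. Now take for $f$ a generator of $\Ext^d_L(I^L_{b'},I^L_{b''})$.
\end{proof}

\subsection{Representations induced from a fixed Levi subgroup}

\begin{prop}\label{prop:key}
Let $X$ be a flat, with Levi subgroup $M$. There is a graded category $\LL_M$ with the following properties.
\begin{enumerate}
\item Its objects are the parabolic subgroups with Levi factor $M$. The space $\LL_M(P,P')$ is a line in degree $d\,\ell(P,P')$, and composition vanishes on triples which are not geodesic.
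\item There is a quasi-isomorphism $\LL_M\otimes\A_M\simeq\A^X$. For fixed $P$, it is given on $\A_M$ by $i_P$.
\item When $M=T$, the action of $W$ on the chambers lifts to $\LL_T$.
\end{enumerate}
\end{prop}

\begin{proof}
We write $P=MU$, $P'=MU'$ and $P''=MU''$ for parabolic subgroups with Levi factor $M$. Let $\overline{PP'}$ be the set of $\Ff$-points of the Zariski closure of $PP'$.

\emph{Step 1: multiplication of double cosets.} Let $(P,P',P'')$ be geodesic. Every root of $U'$ is then a root of $U$ or of $U''$, so
\begin{equation}\label{eq:U}
U'=(U'\cap U)(U'\cap U'').
\end{equation}
Hence $PP'P''=PP''$ and $\overline{PP'}\cdot\overline{P'P''}\subseteq\overline{PP''}$.

We claim that if $y\in\overline{PP'}$ and $y'\in\overline{P'P''}$ satisfy $yy'\in PP''$, then $y\in PP'$ and $y'\in P'P''$. Indeed, the variety $P\backslash PP'$ has dimension $\ell(P,P')$. If the claim failed, we would have
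\[
\dim P\backslash PyP'y'P''\leq\dim P\backslash PyP'+\dim P'\backslash P'y'P''<\ell(P,P''),
\]
although this set contains $P\backslash PP''$.

It follows that the formula $(\Delta f)(y')(y)=f(yy')$ defines natural transformations
\[
\Delta\colon K_{Y(P,P'')}\longrightarrow K_{Y(P',P'')}\circ K_{Y(P,P')}
\]
for each of the three choices $Y(P,P')=G$, $\overline{PP'}$ and $PP'$. For the third choice, the claim ensures that the supports are compact. The maps $\Delta$ are coassociative, and are compatible with the maps $K_G\twoheadrightarrow K_{\overline{PP'}}\hookleftarrow K_{PP'}$.

\emph{Step 2: three DG-categories.} For each choice of $Y$ we define a DG-category. Its objects are the pairs $(P,V)$, with $V$ a bounded below complex of $P$-representations. The morphisms from $(P,V)$ to $(P',V')$ form the complex
\[
\Hom_{P'}(K_{Y(P,P')}V,V').
\]
The composite of $\phi$ and $\phi'$ is $\phi'\circ K(\phi)\circ\Delta$ if the triple of parabolic subgroups is geodesic, and is zero otherwise. Calling these categories $\K$, $\overline\K$ and $\K^\circ$ in the above order, we obtain DG-functors $\K\leftarrow\overline\K\to\K^\circ$.

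Let $J_{P,b}$ be an injective resolution of the $P$-representation $\delta_P\otimes I_b^M$. Then $\Ind_P^GJ_{P,b}$ is an injective resolution of $I_{(P,b)}$. By Frobenius reciprocity, the full subcategory of $\K$ on the objects $(P,J_{P,b})$ is a model of $\A^X$. By Lemma \ref{lem:ext}(i), applied to $G\setminus\overline{PP'}$ and to $\overline{PP'}\setminus PP'$, both DG-functors are quasi-isomorphisms on these objects. So $\A^X$ is quasi-isomorphic to the full subcategory $\mathcal B\subseteq\K^\circ$ on the $(P,J_{P,b})$.

\emph{Step 3: tensoring with representations of $M$.} Since $P\cap P'=M(U\cap U')$, there is a well-defined map $\kappa\colon PP'=UMU'\to M$ given by $umu'\mapsto m$. For a representation $\pi$ of $M$ it gives a natural $P'$-equivariant isomorphism
\[
K_{PP'}(V)\otimes\pi\xrightarrow{\ \sim\ }K_{PP'}(V\otimes\pi),\qquad f\otimes v\mapsto\big(y\mapsto f(y)\otimes\kappa(y)v\big).
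\]
By \eqref{eq:U} we have $\kappa(yy')=\kappa(y)\kappa(y')$ for geodesic triples, so these isomorphisms are compatible with $\Delta$. Thus $((P,V),\pi)\mapsto(P,V\otimes\pi)$ defines a DG-functor
\begin{equation}\label{eq:action}
\K^\circ\otimes\mathrm{Ch}^+(M)\longrightarrow\K^\circ,
\end{equation}
where $\mathrm{Ch}^+(M)$ is the DG-category of bounded below complexes of $M$-representations.

\emph{Step 4: conclusion.} Let $J_P$ be an injective resolution of the $P$-representation $\delta_P$, and let $\U\subseteq\K^\circ$ be the full subcategory on the $(P,J_P)$. Write $\ell=\ell(P,P')$. By Theorem \ref{thm:heyer}(ii) we have $\mathrm L_{U'}(K_{PP'}\delta_P)\cong\delta_{P'}[d\ell]$. So $\U(P,P')$ has no cohomology below degree $d\ell$, and its cohomology in that degree is spanned by the morphism
\[
x\colon K_{PP'}(\delta_P)\to\delta_{P'}[d\ell]
\]
adjoint to this isomorphism. We define $\LL_M(P,P')=H^{d\ell}\U(P,P')$. Then (i) holds. So does (iii), by transport of structure, because $w(\delta_B)=\delta_{wBw^{-1}}$.

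Composition in $\U$ vanishes unless the distances add. The truncations $\tau_{\leq d\ell}\,\U(P,P')$ therefore form a DG-subcategory $\tau\U$, and $\tau\U\to\LL_M$ is a quasi-isomorphism.

Let $J_b$ be an injective resolution of the $M$-representation $I_b^M$, and use these resolutions to define $\A_M$. Choose quasi-isomorphisms $\iota\colon J_P\otimes J_b\to J_{P,b}$ between these two resolutions of $\delta_P\otimes I^M_b$. By \eqref{eq:action}, the complexes
\[
\K^\circ\big((P,J_P\otimes J_b),(P',J_{P',b'})\big)
\]
form a bimodule over $\tau\U\otimes\A_M$ and $\mathcal B$. Composition with $\iota$ gives a quasi-isomorphism from $\mathcal B$, since $K_{PP'}$ is exact and $J_{P',b'}$ is termwise injective. From $\tau\U\otimes\A_M$, it induces on cohomology the map
\[
\Ext^*_M(I^M_b,I^M_{b'})\to\Ext^{*+d\ell}_{P'}\big(K_{PP'}(\delta_P)\otimes I^M_b,\ \delta_{P'}\otimes I^M_{b'}\big),\qquad f\mapsto x\otimes f .
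\]
This is an isomorphism by Theorem \ref{thm:heyer}(i). The criterion of \S\ref{ss:gr} now gives
\[
\LL_M\otimes\A_M\simeq\tau\U\otimes\A_M\simeq\mathcal B\simeq\A^X .
\]
For $P=P'$ the construction is twisting by $\delta_P$, inflation and induction, which proves (ii).
\end{proof}

\subsection{Formality} We can now prove Theorem \ref{thmB}.

\begin{thm}\label{thm:formal}
There is a quasi-isomorphism $E\otimes\N\simeq\A$. On the endomorphisms of each object $B$, it is given by \eqref{eq:E} and $i_B$.
\end{thm}

\begin{proof}
We argue by induction on $n$, the case $n=1$ being \eqref{eq:E}. For $n\geq2$ we check the hypotheses of Proposition \ref{prop:crit}.

For (a), Proposition \ref{prop:key} with $M=T$ gives $\gr\A\simeq\LL_T\otimes E$. By Lemma \ref{lem:nonzero}, $\LL_T$ is a twist of $\N$. It is isomorphic to $\N$ by Lemma \ref{lem:twist}(ii).

For (b), an element $z$ of the centre $\Ff^\times$ of $G$ acts naturally on complexes of representations, and so defines a class in $\HH^0(\A)$. Its restriction to an object is a non-zero scalar multiple of the group-like element $z\in\Lambda$. The differentials of these elements are linearly independent as $z$ runs through a basis of $\Ff^\times\otimes\mathbb F_p$, which has dimension $d+1$.

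For (c), let $X\neq0$. Its Levi subgroup is $M=\prod_aM_a$, with $M_a=\GL_{n_a}(\Ff)$ and all $n_a<n$. The external tensor product gives an $A_\infty$-functor $\bigotimes_a\A_{M_a}\to\A_M$ which is $E$-linear on cohomology. It sends a generator joining neighbouring chambers of one factor $M_a$ to a non-zero class, as one sees by restricting to $M_a$. By Lemmas \ref{lem:ext}(ii) and \ref{lem:nonzero}, it therefore sends generators to generators and is a quasi-isomorphism. By induction, $\A_M$ is then quasi-isomorphic to a pure graded category. Proposition \ref{prop:key} shows that the same is true of $\A^X\simeq\LL_M\otimes\A_M$.
\end{proof}

\section{Coherent sheaves on the stack of Galois representations}

We now assume that $\psi$ is generic, and put $\bar\rho=\psi_1\oplus\dots\oplus\psi_n$. Let $\hat T$ be the diagonal torus of $\GL_n$ over $k$. We identify representations of $\hat T$ with $\Z^n$-graded vector spaces, and write $\{\lambda\}$ for the twist by the line of weight $\lambda$.

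\subsection{The stack $\X_\psi$} We recall the following from \cite[\S\S 2--3]{WE}. The formal stack of continuous Galois representations with residual semisimplification $\bar\rho$ is the completion of an algebraic stack of finite type over the pseudodeformation ring of $\bar\rho$. We let $\X_\psi$ be the mod-$p$ fibre of that algebraic stack. Since $\bar\rho$ is multiplicity free, we have
\[
\X_\psi=[\Spec S/\hat T].
\]
Here $S$ is a $\Z^n$-graded ring, finitely generated over the complete Noetherian local $k$-algebra $S_0$. The representation $\bar\rho$ corresponds to a $\hat T$-fixed point, given by the unique maximal homogeneous ideal $\mathfrak m$.

Genericity, \eqref{hyp} and Tate duality give $H^2(\Ff,\operatorname{ad}\bar\rho)=0$. By the Euler characteristic formula,
\[
H^1(\Ff,\operatorname{ad}\bar\rho)=\mathsf V_0\oplus\bigoplus_\alpha\mathsf V_\alpha ,
\]
where $\mathsf V_0=\Hom(T,k)$, and where $\mathsf V_\alpha=H^1(\Ff,\psi_i\psi_j^{-1})$ has dimension $d$ and weight $\alpha=e_i-e_j$. Let $R$ be the ring of polynomial functions on this space, and let $\widehat R_0$ be the completion of its weight zero part at the origin.

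\begin{lem}\label{lem:S}
There is a graded isomorphism $S\cong R\otimes_{R_0}\widehat R_0$.
\end{lem}

\begin{proof}
The completion of $S$ at $\mathfrak m$ is a miniversal deformation ring of $\bar\rho$. It is therefore formally smooth, with tangent space $H^1(\Ff,\operatorname{ad}\bar\rho)$. Homogeneous lifts of a basis of $\mathfrak m/\mathfrak m^2$ define a graded map $R\to S$, which is an isomorphism modulo all powers of the ideals of the two fixed points.

Each $S_\lambda$ is a finite $S_0$-module. Its submodules $(\mathfrak m^i)_\lambda$ have finite colength, and have zero intersection by Krull's theorem. By Chevalley's lemma, $S_\lambda=\varprojlim_i(S/\mathfrak m^i)_\lambda$. The same argument applies to $R\otimes_{R_0}\widehat R_0$, and the result follows.
\end{proof}

The fixed locus of $\hat T$ in $\Spec S$ is the deformation space of the tuple $(\psi_i)$, which is $\Spec\Lambda$ by class field theory. Let $B$ be a chamber, with set of roots $\Phi_B$. The representations which are triangular of shape $B$ form a closed substack $[\Spec S_B/\hat T]$, where $\Spec S_B$ is the attracting locus of a cocharacter in the chamber $B$. By Lemma \ref{lem:S},
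\[
S_B=\Lambda\otimes\bigotimes_{\alpha\in\Phi_B}\Sym(\mathsf V_\alpha^*).
\]
The inclusion of the weight zero part $\Lambda\subseteq S_B$ corresponds to taking the diagonal characters of a triangular representation.

\begin{defn}\label{def:eis}
For $\sigma\in D^b_\psi(T)$, viewed as a complex of finite length $\Lambda$-modules, we put
\[
\Eis_B(\sigma)=\sigma\otimes_\Lambda S_B\{-d\eta_B\}\in D^b\Coh(\X_\psi).
\]
\end{defn}

Thus $\Eis_B(\psi)$ is a line bundle on the substack of successive extensions of the $\psi_i$ in the order prescribed by $B$. Matching $B$ with this order rather than the opposite one is a normalisation, and the arguments below apply to either choice.

\subsection{The embedding} Let $\mathcal G$ be the DG-category whose objects are the chambers, with $\mathcal G(B,B')=\RHom_{\X_\psi}(\Eis_B(\psi),\Eis_{B'}(\psi))$.

\begin{prop}\label{prop:galois}
There is a quasi-isomorphism $E\otimes\N\simeq\mathcal G$. On the endomorphisms of each object $B$, it is given by \eqref{eq:E} and $\Eis_B$.
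\end{prop}

\begin{proof}
The ring $S$ is flat over $R$, and the modules $\Eis_B(\psi)$ are killed by the maximal ideal of $R_0$. We may therefore compute $\mathcal G$ with graded $R$-modules. We have $R=\Sym(\mathsf V_0^*)\otimes\bigotimes_{H\in\Wl}R_H$, where $R_H=\Sym(\mathsf V_\alpha^*\oplus\mathsf V_{-\alpha}^*)$ for the wall $H$ of the roots $\pm\alpha$. For $\alpha=e_i-e_j$, let $\mathsf M_\alpha$ be the $R_H$-module $\Sym(\mathsf V^*_\alpha)\{-de_i\}$. By the definition of $\eta_B$,
\[
\Eis_B(\psi)=k\otimes\bigotimes_{\alpha\in\Phi_B}\mathsf M_\alpha .
\]

The Koszul resolution of $\mathsf M_\alpha$ gives
\begin{align*}
\Ext^*_{R_H}(\mathsf M_\alpha,\mathsf M_\alpha)&=\Sym(\mathsf V_\alpha^*)\otimes\textstyle\bigwedge\mathsf V_{-\alpha},\\
\Ext^*_{R_H}(\mathsf M_\alpha,\mathsf M_{-\alpha})&=\textstyle\bigwedge^d\mathsf V_{-\alpha}\{d\alpha\}[-d].
\end{align*}
The first space has weights in $-\mathbb N\alpha$, and its weight zero part is $k$. The second is a line of weight zero in degree $d$.

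Let $\mathcal R_H$ be the DG-category of weight zero derived morphisms between the two objects $\mathsf M_{\pm\alpha}$. Its cohomology is spanned by the two identities and two classes of degree $d$. In a strictly unital minimal model, a product of $a\geq2$ of the latter classes has degree $a(d-1)+2>d$, so it vanishes. Hence $\mathcal R_H$ is formal, and the two classes compose to zero.

Taking tensor products of resolutions, we get a DG-functor to $\mathcal G$ from the full subcategory of
\[
\REnd_{\Sym(\mathsf V_0^*)}(k)\otimes\bigotimes_{H\in\Wl}\mathcal R_H
\]
whose objects correspond to the chambers. It is a quasi-isomorphism. Indeed, for two chambers $B,B'$, the only factors with non-zero weights in cohomology are those with $\alpha\in\Phi_B\cap\Phi_{B'}$. These roots lie in an open half-space, so their weights cannot cancel.

The first factor is $\REnd_\Lambda(k)\simeq E$, and it maps to the endomorphisms of $B$ through $\Eis_B$. The remaining factors give a twist of $\N$ whose scalars are all the Koszul sign $(-1)^d$. It is isomorphic to $\N$ by Lemma \ref{lem:twist}(i).
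\end{proof}

\begin{thm}\label{thm:main}
There is an equivalence $\mathfrak A$ from $D^b_\psi(G)$ onto the thick subcategory of $D^b\Coh(\X_\psi)$ generated by the sheaves $\Eis_B(\psi)$. It satisfies $\mathfrak A\circ i_B\cong\Eis_B$ for every $B$.
\end{thm}

\begin{proof}
By \cite{Kel}, the two categories are the categories of perfect modules over $\A$ and over $\mathcal G$. Theorem \ref{thm:formal} and Proposition \ref{prop:galois} give $\A\simeq E\otimes\N\simeq\mathcal G$, and hence the equivalence. Under it, $i_B$ and $\Eis_B$ are both induced by the inclusion of $E$ as the endomorphisms of the object $B$ of $E\otimes\N$.
\end{proof}

\begin{rem}\label{rem:small}
The hypothesis $d\geq3$, as opposed to $d\geq2$, was used only in \eqref{eq:ineq}. For $d=2$ that inequality fails only when $r=1$. So for a quadratic extension of $\Q_p$, Theorems \ref{thmA} and \ref{thmB} would follow for all $n$ from Theorem \ref{thmB} for $\GL_2$, which we have not been able to prove. For $\Ff=\Q_p$, the bound on $e$ in Step 2 of Proposition \ref{prop:crit} fails as well.
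\end{rem}

\end{document}
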